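\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Motion of individual energy levels under a finite perturbation\\
in quasi 1D disordered systems with localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution of the shift of an individual energy level under a random
perturbation of arbitrary strength is derived for an isotropic disordered
wire. For any length, any number of channels and all three symmetry classes,
it is expressed exactly through the current of a Dyson Brownian motion with
a position-dependent mobility. In the unitary class this gives a determinant
formula. For long wires the distribution and the velocity autocorrelation of
a single level are found in closed form in all three classes. Fyodorov's
distribution of level velocities is the limit of vanishing perturbation.
\end{abstract}

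\maketitle

Disordered wires, random banded matrices and chaotic systems with dynamical
localization are believed to share their spectral statistics. These depend
on one parameter, the length $x$ of the sample measured in localization
lengths \cite{Rev}. A natural way to probe them is to follow the energy
levels $E_n(\alpha)$ while a parameter $\alpha$ of the Hamiltonian is varied.

For ergodic eigenfunctions this motion is well understood. The level
velocities $v_n=\partial E_n/\partial\alpha$ are Gaussian. Correlations
between the spectra at two values of $\alpha$ are universal \cite{SA} and are
reproduced by Dyson's Brownian motion \cite{Dyson}. Quantities that follow
one level with a given label are harder to obtain, because the levels have to
be counted. The main examples are the distribution of the shift
$E_n(\alpha)-E_n(0)$ and the autocorrelation
$\langle v_n(0)v_n(\alpha)\rangle$. Smolyarenko and Simons found both for
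unitary random matrices \cite{SS}.

In the presence of localization the basic result is due to Fyodorov
\cite{F}. He showed that in an infinite wire the scaled velocity $w$ has the
distribution
\begin{equation}\label{PF}
P_F(w)=\frac{\pi\,(\pi w\coth\pi w-1)}{\sinh^2\pi w}.
\end{equation}
Fyodorov and Mirlin then related the velocity distribution to that of the
inverse participation ratio \cite{FM}, whose Laplace transform Kolokolov had
calculated for a one-channel wire of finite length \cite{Kol}. All these
results are of first order in $\alpha$. However, a level reaches its
neighbour already at $\alpha\sim1/x$, so the range of first-order theory
shrinks to zero in the very limit where eq.~(\ref{PF}) is derived. Beyond
that range the motion of a level in a localized system has been studied
numerically and through simplified models \cite{Num}, and I know of no exact
result. One obstacle is that the Brownian equation for the levels of an
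extended sample involves the eigenfunctions and does not close \cite{CLS}.

In this letter I remove the restriction to first order. A closed Brownian
motion does exist if the coordinate along the wire, rather than $\alpha$,
plays the role of time. It is given by eq.~(\ref{L}), and it determines the
distribution of level shifts for every perturbation strength, length,
channel number $N$ and Dyson index $\beta=1,2,4$. For $\beta=2$ it leads to
the determinant formula (\ref{G}). For long wires it leads, for all $\beta$
and $N$, to the explicit distribution (\ref{main}), which contains
eq.~(\ref{PF}) as a special case, and to the autocorrelation (\ref{C}).

The model is the isotropic wire of Dorokhov, Mello, Pereyra and Kumar
\cite{DMPK}, written as a Dirac Hamiltonian \cite{BFGM}. Let $\mathbb F$
denote the real numbers, complex numbers or quaternions for $\beta=1,2,4$.
The wave function $\psi(z)$, $0\le z\le x$, takes values in
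$\mathbb F^{2N}$, and
\begin{equation}\label{H}
H(\alpha)=J\frac{d}{dz}+V_\alpha(z),\qquad
V_\alpha=V\cos\alpha+V'\sin\alpha,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
For small $\alpha$ this is a random change $\alpha V'$ of the scattering
potential. The trigonometric form keeps the disorder strength fixed. The
fields $V$ and $V'$ are independent copies of $\sum_\mu T_\mu\eta_\mu(z)$,
where the $\eta_\mu$ are independent unit white noises. The $T_\mu$ form a
basis of Hermitian matrices over $\mathbb F$, orthonormal with respect to
$\mathrm{Re}\,\mathrm{Tr}\,T_\mu T_{\mu'}$, so that for any vectors $u,u'$
\begin{equation}\label{compl}
\sum_\mu (u^\dagger T_\mu u)(u'^\dagger T_\mu u')=|u^\dagger u'|^2 .
\end{equation}
With this normalization the unit of length is the localization length. The
transfer matrix $M_{E,\alpha}(z,z')$ solves the Stratonovich equation
$\partial_zM=J(V_\alpha-E)M$ and is continuous in all its arguments
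\cite{Kunita}.

An end of the wire is closed by requiring $\psi$ to lie in an
$N$-dimensional subspace $\Lambda$ that carries no current,
$\Lambda^\dagger J\Lambda=0$. Such subspaces form a compact manifold
$\mathcal G$, the manifold of unitary reflection matrices of the given
symmetry class. The group $K$ of unitary matrices commuting with $J$ acts
transitively on it. I take the two ends to be diffusely reflecting: their
subspaces $\Lambda_l,\Lambda_r$ are uniformly distributed, independent of each
other and of the disorder, and do not change with $\alpha$.

Two subspaces $\Lambda_1,\Lambda_2\in\mathcal G$ have orthonormal bases
$u_j$ and $u_j'$ with $u_j'=e^{-\phi_jJ}u_j$. The angles
$\phi_1,\dots,\phi_N$ are defined modulo $\pi$ and are the only
$K$-invariants of the pair. (The numbers $e^{2i\phi_j}$ are the round-trip
eigenvalues of the two reflection matrices.) For independent uniform
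subspaces the angles follow Dyson's circular ensemble. Thus
\begin{equation}\label{W}
u_j^\dagger u_k'=\delta_{jk}\cos\phi_j,\qquad
W(\phi)\propto\prod_{j<k}|\sin(\phi_j-\phi_k)|^\beta ,
\end{equation}
where $W$ is the normalized joint density. Each single angle is uniform.

An energy $E$ is a level of $H(\alpha)$ when one of the angles between
$\Lambda_r$ and $M_{E,\alpha}(x,0)\Lambda_l$ is a multiple of $\pi$. These
angles increase with $E$. Following them continuously in $E$ and $\alpha$,
one obtains the counting function
$\mathcal N_\alpha(E)=\sum_j\lfloor\phi_j/\pi\rfloor$. It labels the levels
in increasing order and continuously in $\alpha$, with Kramers doublets
counted once. The substitution $\psi\to e^{EJz}\psi$ shifts all levels by
the same amount and leaves the ensemble unchanged. The statistics are
therefore independent of $E$. The mean density of levels is $\nu=Nx/\pi$,
because each angle advances on average by $x$ per unit energy.

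The quantity of interest is the distribution
\begin{equation}\label{Pdef}
\mathcal P_q(s)=\frac1\nu\Big\langle\sum_n\delta\big(E-E_n(0)\big)\,
\delta\big(s-E_{n+q}(\alpha)+E_n(0)\big)\Big\rangle ,
\end{equation}
where $q=0$ describes the shift of a single level. As in Ref.~\cite{SS}, it
can be reached by counting. Introduce the spectral flow
$Q=\mathcal N_\alpha(E+\omega)-\mathcal N_0(E)$ and write $y_+=\max(y,0)$.
Then $(Q-q)_+$ is the number of labels $n$ for which $E_n(0)>E$ and
$E_{n+q}(\alpha)\le E+\omega$. A label with shift $s$ is counted for $E$ in
an interval of length $(\omega-s)_+$. Averaging over $E$ gives
\begin{equation}\label{count}
\langle(Q-q)_+\rangle=\nu\int(\omega-s)_+\,\mathcal P_q(s)\,ds,\qquad
\mathcal P_q(\omega)=\frac1\nu\,
\frac{\partial^2}{\partial\omega^2}\langle(Q-q)_+\rangle .
\end{equation}
Since the ensemble is invariant under translations of $\alpha$, one also has
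$\langle v_n(0)v_n(\alpha)\rangle
=\frac12\partial_\alpha^2\int s^2\mathcal P_0(s)ds$.

To find the law of $Q$, I set $E=0$ and replace the unperturbed wire by the
perturbed one slice by slice, in the manner of Lindeberg's replacement trick.
Consider the two subspaces
\begin{equation}\label{hyb}
\Lambda_1(z)=M_{0,0}(x,z)^{-1}\Lambda_r,\qquad
\Lambda_2(z)=M_{\omega,\alpha}(z,0)\Lambda_l ,
\end{equation}
and let $\phi_j(z)$ be the angles between them. Then $Q$ is the net number of
times the $\phi_j(z)$ cross multiples of $\pi$ as $z$ goes from $0$ to $x$.

To see this, replace $(\omega,\alpha)$ by $(t\omega,t\alpha)$ with
$0\le t\le1$. The angles are continuous on the rectangle of the variables
$(z,t)$, so the net number of crossings around its boundary is zero. On the
side $z=0$ nothing depends on $t$. On the side $t=0$ both subspaces are
carried by the same linear flow, so their intersection, almost surely
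trivial, stays trivial and there is no crossing. On the side $z=x$ the net
number is $Q$ by definition. Hence it is also $Q$ on the side $t=1$.

The pair $(\Lambda_1(z),\Lambda_2(z))$ is a stationary Markov process in $z$.
Indeed, $\Lambda_2(z)$ depends only on the data to the left of $z$, and
$\Lambda_1(z)$ only on the data to the right. They are independent, and by
$K$-invariance each is uniform. The left and right data remain independent
after conditioning on these two subspaces. The past of the process is a
function of the left data and $\Lambda_1(z)$, while its future is a function
of the right data and $\Lambda_2(z)$. This is the Markov property.

Let $m_1,m_2$ be the transfer matrices of the two wires over
$[z,z+\delta]$. The subspaces $\Lambda_1(z+\delta)$ and $\Lambda_2(z)$ are
independent of them. For smooth functions $g,f$ of the pair, evaluated at
$z$ and $z+\delta$, this gives
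\begin{equation}\label{two}
\langle g(z)f(z+\delta)\rangle=\int d\Lambda\,d\Lambda'\,
\big\langle g(m_1^{-1}\Lambda,\Lambda')\,f(\Lambda,m_2\Lambda')\big\rangle .
\end{equation}
After the change of variable $\Lambda\to m_1\Lambda$, the transition operator
is seen to be a stochastic flow weighted by its Jacobian. The process is thus
a diffusion with smooth coefficients on a compact manifold. It commutes with
$K$, so the angles form a diffusion by themselves.

Its generator $\mathcal L$ follows from the term of order $\delta$ in
eq.~(\ref{two}). Let $X_\mu$ and $Y_\mu$ be the vector fields by which the
matrix $JT_\mu$ moves the first and the second subspace. Let $R$ be the field
by which $-J$ moves the second. It\^o's formula gives
\begin{equation}\label{form}
\int g\,\mathcal Lf=\int\Big\{\sum_\mu\Big[\tfrac12 fX_\mu^2g
+\tfrac12 gY_\mu^2f-\cos\alpha\,(X_\mu g)(Y_\mu f)\Big]+\omega gRf\Big\}.
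\end{equation}
In integrating the first two terms by parts one meets the vector field
$\sum_\mu(\mathrm{div}X_\mu)X_\mu$, which vanishes. Indeed, it is invariant
both under $K$ and under the reflection $\mathrm{diag}(1,-1)$. This
reflection fixes the subspace of the first $N$ coordinates and reverses all
tangent vectors there. The field is zero at that point, and hence everywhere.
The first two terms may therefore be replaced by
$-\frac12(X_\mu g)(X_\mu f)-\frac12(Y_\mu g)(Y_\mu f)$.

Now let $g$ and $f$ depend on the angles only. The matrix $JT_\mu$ displaces
$u_j$ by $\sum_kJu_k\,(u_k^\dagger T_\mu u_j)$ modulo $\Lambda_1$, and
similarly for $u'_j$. To first order only the term $k=j$ changes an angle, so
\begin{equation}
X_\mu\phi_j=u_j^\dagger T_\mu u_j,\qquad
Y_\mu\phi_j=-u_j'^\dagger T_\mu u_j',\qquad R\phi_j=1 .
\end{equation}
By eqs.~(\ref{compl}) and (\ref{W}), the sums over $\mu$ of
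$X_\mu\phi_jX_\mu\phi_k$ and of $Y_\mu\phi_jY_\mu\phi_k$ both equal
$\delta_{jk}$. The mixed sum equals $-\delta_{jk}\cos^2\phi_j$. Substituting
into eq.~(\ref{form}) and writing $\partial_j=\partial/\partial\phi_j$, one
finds
\begin{equation}\label{L}
\mathcal L=\frac1W\sum_{j=1}^N\partial_j\,D(\phi_j)\,W\,\partial_j
+\omega\sum_{j=1}^N\partial_j,\qquad
D(\phi)=1-\cos\alpha\,\cos^2\phi .
\end{equation}
This is Dyson's circular Brownian motion with mobility $D$ and a uniform
drift $\omega$. {\it The spectral flow $Q$ is the net number of particles
passing through $\phi=0$ (mod $\pi$) during the time $x$, the process being
started from its stationary distribution $W$.} Together with
eq.~(\ref{count}), this determines $\mathcal P_q$ without any approximation.
For one channel and $\alpha=0$ it is equivalent to the known counting of
levels by a diffusing phase \cite{KVV}.

Two limits serve as checks. I only indicate them, and nothing below depends
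on them. Put $\kappa=\sqrt{1-\cos\alpha}$, so that
$D=\sin^2\phi+\kappa^2\cos^2\phi$. In a short thick wire a particle near
$\phi=0$ hardly notices the variation of $D$, and one returns to the ordinary
Dyson model of parametric correlations. For $\alpha\to0$ at fixed $x$ only
one particle near $\phi=0$ matters, with the generator
$\partial(\kappa^2+\phi^2)\partial+\omega\partial$. Up to a similarity
transformation, its Fourier transform is
$y^2\partial_y^2-\kappa^2y^2+i\omega y$. At imaginary $\omega$ this is the
transfer operator obtained from the $\sigma$-model in Ref.~\cite{F}.

From now on let $\kappa>0$. For $\beta=2$ the process (\ref{L}) reduces to
free fermions, as do other diffusions of unitary symmetry \cite{Free}. Put
$e_l=e^{2il\phi}$ and $\Psi=\det[e_m(\phi_j)]$, where
$m=-\frac{N-1}2,\dots,\frac{N-1}2$. Then $W\propto\Psi^2$. The one-particle
operator
$A=\partial D\partial+\omega\partial-\frac12(N^2-1)\cos\alpha\cos2\phi$
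is tridiagonal in the functions $e_l$:
\begin{equation}\label{A}
A_{ll}=2i\omega l-(4-2\cos\alpha)\,l^2,\qquad
A_{l+1,l}=A_{l,l+1}=\cos\alpha\,\Big[\big(l+\tfrac12\big)^2-\tfrac14N^2\Big].
\end{equation}
It leaves the span of the $e_m$ invariant. Its trace on this span is $-c_N$,
with $c_N=(2-\cos\alpha)N(N^2-1)/6$. Hence $\sum_jA_j\Psi=-c_N\Psi$, and the
product rule gives $\mathcal L=\Psi^{-1}\big(\sum_jA_j\big)\Psi+c_N$.

Let $\zeta=e^{2\pi ia}$ with $0<a<1$, and let
$F_0=\prod_j\zeta^{\lfloor\phi_j/\pi\rfloor}$. The generating function
$G(a)=\langle\zeta^Q\rangle$ equals $\int W\bar F_0\,e^{x\mathcal L}F_0$. The
product $\Psi F_0$ is the Slater determinant of the functions
$f_m=e_m\zeta^{\lfloor\phi/\pi\rfloor}$, and each of these evolves separately
under $e^{xA}$. The overlap of two Slater determinants is the determinant of
the overlaps, so $G=e^{xc_N}\det(f_m,e^{xA}f_{m'})$. Finally, $f_m$ has the
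Fourier coefficients $e^{-i\pi a}\sin(\pi a)/[\pi(l-m)]$ on the lattice
$l\in\frac{N-1}2+a+\mathbb Z$. With $A$ acting on this lattice, one obtains
the $N\times N$ determinant
\begin{equation}\label{G}
G(a)=e^{xc_N}\det_{m,m'}\Bigg[\frac{\sin^2\pi a}{\pi^2}
\sum_{l,l'}\frac{(e^{xA})_{ll'}}{(l-m)(l'-m')}\Bigg].
\end{equation}
For integer $n$ one has $|n|=\int_0^1\sin^2(\pi an)/\sin^2(\pi a)\,da$. Since
$\langle Q\rangle=\nu\omega$ is linear in $\omega$, eq.~(\ref{count}) becomes
\begin{equation}\label{PG}
\mathcal P_q(\omega)=\frac1{4\nu}\frac{\partial^2}{\partial\omega^2}
\int_0^1\frac{1-\mathrm{Re}\,[e^{-2\pi iaq}G(a)]}{\sin^2\pi a}\,da .
\end{equation}
Equations (\ref{A})--(\ref{PG}) solve the unitary problem throughout the
crossover from extended to localized states.

Let us return to general $\beta$ and turn to long wires. The convenient
variables are
\begin{equation}\label{scaled}
\tau=2\kappa\nu,\qquad w=\frac{\omega}{2\kappa}.
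\end{equation}
For small $\alpha$ the parameter $\tau\simeq\sqrt2\,\nu|\alpha|$ measures the
perturbation in units of the level spacing. The variable $w$ is then the
shift divided by $\sqrt2\,|\alpha|$, that is, a finite-difference velocity.
What makes the problem tractable is the rotation invariance
$\sum_j\partial_jW=0$. It allows one to write
\begin{equation}\label{div}
\mathcal LF=\frac1W\sum_j\partial_j
\big\{W\,[D(\phi_j)\partial_j+\omega]F\big\}.
\end{equation}

Define $h(\phi)=\int_0^\phi d\phi'/D(\phi')$, which grows by $\pi/\kappa$
over one period, and put $Z=(\kappa/\pi)\sum_jh(\phi_j)$. The drift of $Z$ is
$(\omega\kappa/\pi)\sum_j1/D(\phi_j)$, and its variance per unit length is
$2(\kappa/\pi)^2\sum_j1/D(\phi_j)$. Their ratio is the constant $\pi w$.
Therefore, with a standard Brownian motion $B$,
\begin{equation}\label{clock}
Z(x)-Z(0)=B(\theta)+\pi w\,\theta,\qquad
\theta=\frac{2\kappa^2}{\pi^2}\int_0^x\sum_j\frac{dz}{D(\phi_j)},\qquad
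\langle\theta\rangle=\frac\tau\pi .
\end{equation}
The left side differs from $Q$ by less than $N$.

Now let $x\to\infty$ at fixed $N$, $\tau$ and $w$, so that $\kappa\to0$ with
$\kappa x$ fixed. The symmetry $\phi\to-\phi$ allows one to assume $w>0$.
Define
\begin{equation}\label{f}
f(\phi)=\kappa c\int_{-\infty}^{\phi}
e^{-\omega[h(\phi)-h(\phi')]}\,e^{2ia\phi'}\,dh(\phi'),\qquad
c=2w\,\frac{1-\zeta^{-1}e^{-2\pi w}}{1-e^{-2\pi w}} .
\end{equation}
This function satisfies $Df'+\omega f=\kappa c\,e^{2ia\phi}$,
$f(\phi+\pi)=\zeta f(\phi)$ and $|f|\le|c|/2w$. As $\kappa\to0$, the measure
$\kappa\,dh$ concentrates at the multiples of $\pi$. For $0<\phi<\pi$ the
point $-n\pi$ contributes $(c/2w)(1-e^{-2\pi w})\zeta^{-n}e^{-2\pi wn}$ to
$f$. The sum over $n\ge0$ equals one by the choice of $c$. Thus
$F=\prod_jf(\phi_j)$ tends boundedly to $F_0$. By eq.~(\ref{div}),
\begin{equation}\label{LF}
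\mathcal LF=\kappa c\sum_j\frac{\partial_j(We^{2ia\phi_j})}{W}
\prod_{k\ne j}f(\phi_k).
\end{equation}

Since $\partial_jW$ is bounded, $\mathcal LF/\kappa$ converges in $L^1(W)$ to
$F_0b$. Here $b$ is the periodic function that equals
$c\sum_jW^{-1}\partial_j(We^{2ia\phi_j})$ for $0<\phi_j<\pi$. Its average is
a boundary term, $\langle b\rangle=cN(\zeta-1)/\pi$. Let $Q(z)$ be the number
of crossings up to $z$, and put $G_z=\langle\zeta^{Q(z)}\rangle$. It\^o's
formula for $F$, together with stationarity, gives
\begin{equation}\label{int}
G_z=1+\kappa\int_0^z\big\langle\zeta^{Q(z')}\,b(\phi(z'))\big\rangle\,dz'
+o(1),
\end{equation}
uniformly for $z\le x$.

In eq.~(\ref{int}) the function $b$ may be replaced by its average. To show
this, cut the range of integration into blocks of fixed length $\ell$. By
eq.~(\ref{hyb}), the process in a block converges as $\kappa\to0$ to the
process with $\alpha=\omega=0$. The latter never crosses a multiple of $\pi$,
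so $Q(z')$ is constant in the block with probability tending to one.

The limiting process is also ergodic. It is reversible, and its Dirichlet
form $\int W\sum_j\sin^2\phi_j|\partial_jg|^2$ vanishes only for $g$ constant
on the connected region $0<\phi_1<\dots<\phi_N<\pi$. Hence the block average
of $b$ tends to $\langle b\rangle$ in the mean when first $\kappa\to0$ and
then $\ell\to\infty$. The singularities of $b$ do no harm. The distribution
of the angles at each point is $W$ for every $\kappa$, so $b$ can be
approximated in $L^1(W)$ by a continuous function.

Since $\kappa x$ is fixed, the replacement changes eq.~(\ref{int}) by
$o(1)$. The resulting linear equation has the solution
$G_x=e^{\kappa x\langle b\rangle}+o(1)$, that is,
\begin{equation}\label{skel}
G\to\exp\big[n_+(\zeta-1)+n_-(\zeta^{-1}-1)\big],\qquad
n_\pm=\frac{\tau w}{2}\,(\coth\pi w\pm1).
\end{equation}
The spectral flow is therefore the difference of two independent Poisson
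variables with means $n_\pm$. The probability that $Q=n$ tends to
\begin{equation}\label{pn}
p_n=e^{-\tau w\coth\pi w+n\pi w}\,
I_n\!\left(\frac{\tau w}{\sinh\pi w}\right),
\end{equation}
where $I_n$ is the modified Bessel function.

The average $\langle(Q-q)_+\rangle$ converges as well. By
eq.~(\ref{clock}), $\langle Q^2\rangle$ stays bounded at $\omega=0$. As $Q$
does not decrease with $\omega$, the variable $(q-Q)_+$ is bounded in mean
square for $w\ge0$. It remains to use $(Q-q)_+=(q-Q)_++Q-q$ and the exact
mean $\langle Q\rangle=\tau w$. The functions $\langle(Q-q)_+\rangle$ are
convex in $w$, so their second derivatives converge as measures.

For the law (\ref{pn}), the first derivatives of $\langle(Q-q)_+\rangle$ with
respect to $n_+$ and $n_-$ are $\sum_{n\ge q}p_n$ and $-\sum_{n>q}p_n$. The
second derivatives with respect to $(n_+,n_+)$, $(n_+,n_-)$ and $(n_-,n_-)$
are $p_{q-1}$, $-p_q$ and $p_{q+1}$. Furthermore
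$\partial_wn_+=\tau\Phi$ and $\partial_wn_-=\tau(\Phi-1)$, where
\begin{equation}\label{Phi}
\Phi(w)=\frac12\Big[1+\coth\pi w-\frac{\pi w}{\sinh^2\pi w}\Big],
\qquad \Phi'(w)=P_F(w).
\end{equation}
Equation (\ref{count}) now gives the limiting density of the scaled shift
$w=[E_{n+q}(\alpha)-E_n(0)]/2\kappa$:
\begin{equation}\label{main}
P_q(w;\tau)=P_F(w)\,p_q+\tau\Big[\Phi^2p_{q-1}+2\Phi(1-\Phi)\,p_q
+(1-\Phi)^2p_{q+1}\Big].
\end{equation}
This is the main explicit result of the letter. It is the same for all three
symmetry classes and every number of channels. At $\tau=0$ one has
$p_n=\delta_{n0}$, and $P_0$ reduces to Fyodorov's distribution (\ref{PF}).

The velocity autocorrelation requires convergence of the second moment too.
The flow $Q$ is additive along the wire, and $(Q+Q')_+\le Q_++Q'_+$. By
eq.~(\ref{count}) with $q=0$, the mean of a convex function of the shift $s$
at length $nx_0$ is then at most its value at length $x_0$. Choosing
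$1\le x_0\le2$ and writing $s=\int_0^\alpha v\,d\alpha'$, one gets
$\langle s^4\rangle\le\alpha^4\langle v^4\rangle_{x_0}$. The last average is
finite: at fixed $V$ the velocity is Gaussian with variance $\int|\psi|^4dz$,
and on a bounded interval this is controlled by norms of transfer matrices,
which have all moments. Thus $\langle w^4\rangle$ stays bounded and
$\langle w^2\rangle$ converges.

In terms of $y=\tau w$ one has
$\frac12\langle y^2\rangle=\int[\langle Q_+\rangle-y_+]\,dy$. At fixed $y$,
$\partial_\tau n_\pm=\pi w^2/(2\sinh^2\pi w)$ and
$\partial_\tau^2n_\pm=w^2P_F/\tau$. Differentiating twice, one finds for
$C=\frac12\langle v_n(0)v_n(\alpha)\rangle$
\begin{equation}\label{C}
C(\tau)=\int_{-\infty}^{\infty}dw\Big[w^2P_F(w)\,p_0
+\frac{\pi^2\tau w^4}{4\sinh^4\pi w}\,(p_1-2p_0+p_{-1})\Big].
\end{equation}
Here the limit $x\to\infty$ is understood after an arbitrarily small
smoothing over $\tau$.

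It remains to treat a perturbation of fixed strength, for which
$\tau\to\infty$ together with $x$. The relevant shifts are then
$\omega=O(x^{-1/2})$. The mobility is bounded away from zero, so the same
block averaging gives $\theta/\langle\theta\rangle\to1$ in
eq.~(\ref{clock}), with a bounded ratio. Hence $Q$ is asymptotically Gaussian
with mean $\nu\omega$ and variance $\tau/\pi$. By eq.~(\ref{count}), the
shift of a level is asymptotically Gaussian with zero mean and variance
\begin{equation}\label{diff}
\sigma^2=\frac{\tau}{\pi\nu^2}=\frac{2\sqrt2\,|\sin(\alpha/2)|}{Nx}.
\end{equation}
The large-$\tau$ limit of eq.~(\ref{main}) gives the same law, so the two
regimes match.

Equations (\ref{main}) and (\ref{C}) have the form found by Jepsen and by
Lebowitz and Percus for a tagged particle in a gas of hard points
\cite{Jep}, here with the velocity distribution $P_F$. This is what one
expects if levels localized far apart move on straight lines and exchange
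labels when they meet, but no such picture was assumed above. The derivation
also explains eq.~(\ref{PF}). The drift in eq.~(\ref{clock}) fixes
$n_+/n_-=e^{2\pi w}$, and the density of levels fixes $n_+-n_-=\tau w$. It
follows that $P_F$ is the second derivative of the Planck function
$w/(e^{2\pi w}-1)$, whatever the values of $N$ and $\beta$.

Three features distinguish this motion from that of ergodic levels. (i) At
every finite $\tau$ the tail of the distribution is exponential,
$P_0(w;\tau)\simeq(2\pi+\tau)^2|w|\,e^{-(2\pi+\tau)|w|}$. (ii) The function
$C(\tau)$ starts from $1/6$ with a linear cusp and has the nonzero integral
$\int_0^\infty C\,d\tau=1/2\pi$. (iii) A level diffuses. Its variance
(\ref{diff}) is proportional to the first power of the distance
$2|\sin(\alpha/2)|$ between the two potentials, up to a complete change of
the disorder. For ergodic levels it grows only logarithmically with a large
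perturbation.

All the results have been derived for the model (\ref{H}). At large $N$ this
model is known to agree with the $\sigma$-model for transport \cite{BF}, and
its transmission diffusion has recently been shown to govern the critical
statistics of complex Gaussian block band matrices \cite{GR}. I therefore
expect eqs.~(\ref{main})--(\ref{diff}) to hold for banded matrices, the
kicked rotator and billiard chains after a rescaling of energy and $\alpha$,
but this is not proved here. It could be tested numerically with spectra
alone. For $\beta=1,4$ at finite length I have only the representation
(\ref{L}), with no counterpart of the determinant (\ref{G}).

\end{document}
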